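\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Po}{Po}

\title{The shape of a random spanning tree in graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kostochka determines the number of spanning trees of every connected $n$-vertex graph with large minimum degree up to a factor $e^{o(n)}$. We prove an unlabelled counterpart. In every such graph, and for all but an exponentially small fraction of its spanning trees $T$, the probability that a uniformly random spanning tree is isomorphic to $T$ equals, up to a factor $e^{o(n)}$, the probability that an explicit branching process produces $T$. No regularity, density or expansion is assumed.

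We also bound the probability of the most likely isomorphism class by a convex program, and show that this bound is tight for every dense graph. For graphs with degrees between $d$ and $\lambda d$, where $1\ll\lambda\ll d$, it gives the sharp anticoncentration bound $\lambda^{-(1/2-o(1))n/\lambda}$.
\end{abstract}

\section{Introduction}

The complete graph has $n^{n-2}$ spanning trees, and Otter \cite{Otter} showed that they fall into $(\alpha+o(1))^n$ isomorphism classes, where $\alpha\approx2.956$. The labelled count is well understood far beyond complete graphs. Building on work of Alon \cite{Alon}, Kostochka \cite{Kostochka} proved that in any graph $G$ of large minimum degree it is roughly the product of the degrees, which we denote by $D=\prod_v d(v)$.

\begin{theorem}[Kostochka \cite{Kostochka}]\label{thm:kostochka}
A connected $n$-vertex graph with minimum degree $d\ge2$ has between $De^{-O((\log d)^2/d)n}$ and $D$ spanning trees.
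\end{theorem}

Much less is known about how these trees are distributed among isomorphism classes. Let $\cT$ be a uniformly random spanning tree of $G$. Lee \cite{Lee} proved that $\pr(\cT\cong T)\le e^{-\Omega(n)}$ for every tree $T$ if $G$ is almost regular with large degree. For $d$-regular graphs, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang \cite{BBKW} obtained the optimal bound $e^{-(1-o_d(1))n}$, and Beke \cite{Beke} showed that there are $(\alpha-o_d(1))^n$ classes. Assuming only that the minimum degree $d$ is large and that $n$ is much larger, Bitonti, Michel and Scott \cite{BMS} proved that $\pr(\cT\cong T)\le n^{-\Omega(d)}$. They conjectured that the right exponent is $(1/2-o(1))(d-1)$, as in $K_{d,n-d}$. Yan and Zhang \cite{YZ} then showed that $K_{d,n-d}$ has the fewest classes when $d\ge3$ is fixed and $n$ is large.

For irregular graphs, these results describe the worst case, whereas Theorem~\ref{thm:kostochka} gives an answer for each individual graph. As observed in \cite{BMS}, it has had no unlabelled analogue. In this paper, we provide one.

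Consider the following branching process on $G$. A particle at a vertex $v$ produces, independently for each neighbour $u$ of $v$, a Poisson number of children at $u$ with mean $1/d(u)$. Let $\cB_v$ be the rooted family tree of a particle at $v$. Let $\cB$ be the family tree of a particle at a uniformly random vertex, regarded as an unrooted abstract tree. The process ignores the requirement that each vertex of $G$ is used exactly once. Nevertheless, it predicts the size of almost every isomorphism class.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all sufficiently large $d$. Let $G$ be a connected graph with $n$ vertices and minimum degree at least $d$.
\begin{enumerate}
\item[(a)] All but an $e^{-\eta n}$ fraction of the spanning trees $T$ of $G$ satisfy
\[
e^{-\eps n}\,\pr(\cB\cong T)\le\pr(\cT\cong T)\le e^{\eps n}\,\pr(\cB\cong T).
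\]
\item[(b)] If $d\ge(\log n)^7$, then every $n$-vertex tree $T$ satisfies
\[
\pr(\cT\cong T)\le e^{\eps n}\,\pr(\cB\cong T)+e^{-n/\eps}.
\]
\end{enumerate}
\end{theorem}

Part (a) places no restriction on $n$ or on the maximum degree. The probability $\pr(\cB\cong T)$ is given by a simple recursion, see \eqref{eq:recursion} and \eqref{eq:bp}. In a regular graph it equals $ne^{-n}/|\Aut T|$. So, in \emph{every} connected $d$-regular graph, almost all spanning trees have $(d/e)^ne^{o_d(1)n}$ embeddings, matching the upper bound of \cite{BBKW}. In general, we obtain the entropy of the isomorphism class.

\begin{corollary}\label{cor:entropy}
Let $\eps>0$, let $d$ be sufficiently large, let $G$ be as above, and write $\beta(T)=\pr(\cB\cong T)$. The Shannon entropy of the isomorphism class of $\cT$ is within $\eps n$ of $\ev\log(1/\beta(\cT))$.
\end{corollary}

Branching processes are known to describe the local limit of $\cT$ in complete graphs \cite{Grimmett}, dense graphs \cite{HNT} and regular graphs of large degree \cite{NP}. Recently, M\'esz\'aros and Peled \cite{MP} coupled $\cT$ closely with a random $1$-out graph whenever the minimum degree is large. Such approximations are too coarse to control the probability of an individual isomorphism class.

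We next turn to the most likely class. Give each vertex $v$ a weight $z_v>0$. For a rooted tree $\tau$, let
\[
W_v(\tau)=\frac1{|\Aut\tau|}\sum_\phi\prod_{x\in V(\tau)}z_{\phi(x)},
\]
where $\phi$ ranges over the homomorphisms from $\tau$ to $G$ that send the root to $v$, and automorphisms fix the root. For $q\in[1,\infty]$, call $z$ \emph{$q$-admissible} if for every $v$ the sequence $(W_v(\tau))_\tau$, indexed by all finite unlabelled rooted trees, has $\ell_q$-norm at most $1$. Define
\[
\Pi(z)=\prod_v\frac1{ez_v}\qquad\text{and}\qquad\Gamma_q(G)=\inf\{\Pi(z):z\text{ is $q$-admissible}\}.
\]
This is a convex program in the variables $\log z_v$. It is modelled on the capacity of Gurvits \cite{Gurvits}, which is dual to the graph entropy used to count Hamilton cycles \cite{CK1,CK2} and copies of trees \cite{JS} in Dirac graphs. Let $c(T)$ be the number of spanning trees of $G$ isomorphic to $T$, regarded as a vector indexed by unlabelled trees.

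\begin{theorem}\label{thm:norms}
Let $G$ be a connected graph with $n$ vertices.
\begin{enumerate}
\item[(a)] Let $\eps>0$ and let $d$ be sufficiently large. If all degrees of $G$ lie between $d$ and $\exp(d^{1/8})$, then $\max_Tc(T)\le e^{\eps n}\,\Gamma_\infty(G)$.
\item[(b)] Fix $\gamma>0$ and $q\in[1,\infty]$. If $G$ has minimum degree at least $\gamma n$, then $\|c\|_q=e^{o(n)}\,\Gamma_q(G)$.
\end{enumerate}
\end{theorem}

The case $q=1$ of (b) counts all spanning trees. The case $q=2$ gives the probability that two independent random spanning trees are isomorphic, and $q=\infty$ gives $\max_T\pr(\cT\cong T)=e^{o(n)}\Gamma_\infty(G)/D$. By (a), any $\infty$-admissible weighting certifies an anticoncentration bound. For instance, $z_v=1/d$ recovers the bound of \cite{BBKW} for regular graphs. A different weighting gives the following.

\begin{theorem}\label{thm:ratio}
Let $\eps>0$, let $\lambda$ be sufficiently large, and let $d$ be sufficiently large relative to $\lambda$. If $G$ is a connected $n$-vertex graph with all degrees in $[d,\lambda d]$, then every tree $T$ satisfies
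\[
\pr(\cT\cong T)\le\lambda^{-(1/2-\eps)n/\lambda}.
\]
\end{theorem}

The graph $K_{d,\lambda d}$ shows that the constant $1/2$ is optimal. If $d=\gamma n$ for a small constant $\gamma$, then taking $\lambda=n/d$ gives the bound $(n/d)^{-(1/2-\eps)d}$ for all connected graphs of minimum degree $d$. This is the counterpart for linear degrees of the conjecture from \cite{BMS}. Since our errors are exponential in $n$, our results do not imply the polynomial bound of \cite{BMS} for fixed $d$.

To prove the upper bounds, we grow a random homomorphism from $T$ to $G$ and show that it is a bijection with probability at most $e^{-(1-o(1))n}$. The difficulty is that the distribution of each step depends on the earlier steps, and so the process might avoid the vertices it has already used. We show that it cannot profit from this if its steps are spread out and come from a limited family of distributions. We then show that both conditions hold for most steps in most copies of $T$.

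Section~\ref{sec:sequences} proves this inequality for general random sequences, and Section~\ref{sec:branching} deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:norms} and~\ref{thm:ratio} are proved in Section~\ref{sec:likely}, and Section~\ref{sec:open} collects some open problems. All graphs are simple and all logarithms are natural.

\section{Random sequences without repetitions}\label{sec:sequences}

A uniformly random sequence of $n$ elements of an $n$-element set has no repetition with probability $n!/n^n\approx e^{-n}$. Br\'egman's inequality \cite{Bregman} gives a similar upper bound when the terms are independent and uniform on large subsets. We need a version in which each distribution may depend on the past.

\begin{lemma}\label{lem:adaptive}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $L$. Let $V$ be a set of size $n\ge L$, and let $\cF$ be a family of at most $n\exp(L^{1/3})$ functions $f\colon V\to[0,1/L]$ with $\sum_uf(u)\le1$. Let $X_1,\dots,X_n$ be random elements of $V$. Suppose that, for each $i$, the values $X_1,\dots,X_{i-1}$ determine a function $f_i\in\cF$ such that
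\[
\pr(X_i=u\mid X_1,\dots,X_{i-1})=f_i(u)\qquad\text{whenever }f_i(u)>0.
\]
Call step $i$ \emph{light} if $f_i(X_i)>0$. Then the probability that $X_1,\dots,X_n$ are distinct and all but at most $\delta n$ steps are light is at most $e^{-(1-\eps)n}$.
\end{lemma}

Some bound on $|\cF|$ is necessary, as otherwise each $X_i$ could be uniform among the unused elements. We use the bound to guess the function $\sum_if_i$ in advance, by Maurey's sampling argument \cite{Pisier}. This plays the role of the sparse fingerprint in \cite{BBKW}. We then weight each unused element by the inverse of the probability mass it has yet to receive, in the spirit of \cite{CK1,HL}.

\begin{proof}
Let $h_i=f_1+\dots+f_i$, let $h=h_n$, and let $m=\lceil n/\sqrt L\rceil$. A \emph{guess} is a function $b=\frac nm(g_1+\dots+g_m)$ with $g_1,\dots,g_m\in\cF$. The number of guesses is at most
\[
\binom{|\cF|+m}{m}\le\bigl(2e\sqrt L\exp(L^{1/3})\bigr)^{2n/\sqrt L}\le e^{\eps n/2}.
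\]
Fix an outcome of the process, and sample $g_1,\dots,g_m$ independently and uniformly from the list $f_1,\dots,f_n$. Then $\ev b=h$ and $\ev\|b-h\|_2^2\le n^2/(mL)\le n/\sqrt L$. So, for every outcome, some guess satisfies $\|b-h\|_1\le nL^{-1/4}$.

Now fix a guess $b$ and a constant $\xi\in(0,1)$. Let
\[
r_i(u)=\xi+\max\{b(u)-h_{i-1}(u),0\}.
\]
If $f_i(u)=0$, put $w_i(u)=1$. Otherwise, put $w_i(u)=0$ if $u\in\{X_1,\dots,X_{i-1}\}$, and $w_i(u)=1/r_i(u)$ if not. Given the past, the expectation of $w_i(X_i)$ is $1+\sum_uf_i(u)(w_i(u)-1)$. As $1+x\le e^x$, the random variable
\[
M=\prod_{i=1}^nw_i(X_i)\exp\Bigl(\sum_uf_i(u)(1-w_i(u))\Bigr)
\]
therefore satisfies $\ev M\le1$.

Suppose that the event in the lemma holds and that $\|b-h\|_1\le nL^{-1/4}$. Each $u\in V$ equals $X_t$ for a unique $t=t(u)$, and
\[
\log M=\sum_u\Bigl(\log w_t(u)+h(u)-\sum_{i\le t}\frac{f_i(u)}{r_i(u)}\Bigr).
\]
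The term $i=t$ of the inner sum is at most $1/(\xi L)$. For the other terms,
\[
\sum_{i<t}\frac{f_i(u)}{r_i(u)}\le\int_0^{h_{t-1}(u)}\frac{dx}{\xi+\max\{b(u)-x,0\}}\le\log\frac{b(u)+\xi}{r_t(u)}+\frac{|b(u)-h(u)|}{\xi}.
\]
Since $\log(b(u)+\xi)\le b(u)+\xi-1$, the contribution of $u$ to $\log M$ is at least
\[
\log\bigl(w_t(u)r_t(u)\bigr)+1-\xi-\frac2\xi|b(u)-h(u)|-\frac1{\xi L}.
\]
The product $w_t(u)r_t(u)$ equals $1$ if step $t$ is light, and is at least $\xi$ otherwise. Hence
\[
\log M\ge\Bigl(1-\xi-\delta\log\frac1\xi-\frac2{\xi L^{1/4}}-\frac1{\xi L}\Bigr)n\ge\Bigl(1-\frac\eps2\Bigr)n,
\]
provided that we choose $\xi$ small, then $\delta$ small, and then $L$ large. Markov's inequality and a union bound over the guesses complete the proof.
\end{proof}

\section{Comparison with the branching process}\label{sec:branching}

In this section, we prove Theorem~\ref{thm:main}. We first express the branching process in terms of weighted homomorphisms. We then use Lemma~\ref{lem:adaptive} to bound the number of copies of any tree with few different subtrees, and show that $\cT$ is very likely to be such a tree.

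\subsection{Weighted homomorphisms}

In a rooted tree, we count each vertex among its own descendants. A \emph{branch} is the rooted tree formed by the descendants of a child of the root. We will often use the fact that there are at most $4^k$ plane rooted trees with at most $k$ vertices.

Suppose that $\tau$ has $m_\sigma$ branches isomorphic to $\sigma$, for each rooted tree $\sigma$. Then $|\Aut\tau|=\prod_\sigma m_\sigma!\,|\Aut\sigma|^{m_\sigma}$, and so every weighting $z$ satisfies
\begin{equation}\label{eq:recursion}
W_v(\tau)=z_v\prod_\sigma\frac{y_v(\sigma)^{m_\sigma}}{m_\sigma!},\qquad\text{where }y_v(\sigma)=\sum_{u\in N(v)}W_u(\sigma).
\end{equation}

Let $s(v)=\sum_{u\in N(v)}1/d(u)$, and note that $\sum_vs(v)=n$. A particle at $v$ has a Poisson number of children with mean $s(v)$. The numbers of children whose family trees are isomorphic to the various trees $\sigma$ are independent Poisson variables with means $\sum_{u\in N(v)}\pr(\cB_u\cong\sigma)/d(u)$. By \eqref{eq:recursion} and induction, the weighting $z_v=e^{-s(v)}/d(v)$ therefore satisfies
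\begin{equation}\label{eq:bp}
\pr(\cB_v\cong\tau)=d(v)W_v(\tau)\qquad\text{and}\qquad\Pi(z)=D.
\end{equation}

\subsection{Counting the copies of a fixed tree}

If we delete $j$ edges from a rooted tree, we say that we \emph{cut} it into \emph{pieces} $P_0,\dots,P_j$. Each piece is rooted at its vertex closest to the original root, and $P_0$ contains that root. For a vertex $x$, we write $\sigma_x$ for the rooted tree formed by the descendants of $x$ within its piece. Theorem~\ref{thm:main} only needs the case $j=0$ of the next lemma.

\begin{lemma}\label{lem:copies}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $d$. Let $G$ be an $n$-vertex graph with minimum degree at least $d$ and maximum degree $\Delta$, and let $z$ be any weighting. Let $T$ be a rooted $n$-vertex tree, cut into pieces $P_0,\dots,P_j$ with $j\le\delta n$. Suppose that some set $\Sigma$ of at most $\exp(d^{1/7})$ unlabelled rooted trees contains $\sigma_x$ for all but at most $\delta n$ vertices $x$. Then
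\[
c(T)\le e^{\eps n}\,\Pi(z)\,\frac{\Delta^j}{|\Aut T|}\prod_{i=0}^j\Bigl(|\Aut P_i|\max_vW_v(P_i)\Bigr)+e^{-n/\eps}D.
\]
\end{lemma}

\begin{proof}
Each copy of $T$ gives at least $|\Aut T|$ embeddings, so it suffices to count embeddings. Let $L=\sqrt d$. For a vertex $v$ and a rooted tree $\sigma$, let
\[
\cL(v,\sigma)=\{u\in N(v):W_u(\sigma)>y_v(\sigma)/L\},
\]
and note that $|\cL(v,\sigma)|\le L$. Let $\phi$ be an embedding of $T$. If $x$ is not the root of a piece and has parent $x'$, call $\phi(x)$ \emph{heavy} if $\phi(x)\in\cL(\phi(x'),\sigma_x)$. Call $\phi$ \emph{bad} if it has more than $\delta n$ heavy vertices, and \emph{good} otherwise.

We first count the bad embeddings. Each of them gives a rooted spanning tree of $G$ in which the images of the deleted edges are marked. This marked tree determines the heavy vertices, and it arises from at most $|\Aut T|$ embeddings. Fix an order on $V(G)$, and use it to order the children of each vertex. We record the following data.
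\begin{itemize}
\item The root and the set $H$ of heavy vertices. There are at most $n2^n$ choices.
\item The parent of each non-root vertex outside $H$. There are at most $D/d^{|H|}$ choices.
\item The unlabelled plane tree, together with its marked edges and heavy vertices. There are at most $4^n3^n$ choices.
\item The position of each heavy vertex in its set $\cL(v,\sigma)$. There are at most $L^{|H|}$ choices.
\end{itemize}
These data determine the marked tree, from the root downwards. Indeed, suppose that a vertex of the plane tree has been identified with $v\in V(G)$. Its non-heavy children are, in increasing order, the vertices whose recorded parent is $v$. For a heavy child, we read off $\sigma$ from the plane tree and then use the recorded position in $\cL(v,\sigma)$. So the number of bad embeddings is at most
\[
|\Aut T|\cdot n24^nd^{-\delta n/2}D\le|\Aut T|\,e^{-n/\eps}D.
\]

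To count the good embeddings, we generate a random homomorphism from $T$ to $G$ one vertex at a time, with parents before children. The root of $T$ goes to a uniformly random vertex. Suppose that the parent of $x$ has been sent to $v$. If $x$ is the root of a piece, send it to a uniformly random neighbour of $v$. Otherwise, send it to $u\in N(v)$ with probability $W_u(\sigma_x)/y_v(\sigma_x)$. By \eqref{eq:recursion}, these probabilities telescope within each piece. Thus each embedding is generated with probability at least
\begin{equation}\label{eq:telescope}
\frac{\prod_vz_v}{n\Delta^j}\prod_{i=0}^j\Bigl(|\Aut P_i|\max_vW_v(P_i)\Bigr)^{-1}.
\end{equation}

We apply Lemma~\ref{lem:adaptive} to this process, with $\eps/2$ in place of $\eps$. If $x$ is the root of a piece or $\sigma_x\notin\Sigma$, we use the zero function for the step that embeds $x$. Otherwise, we use the distribution of that step, with its values on $\cL(v,\sigma_x)$ replaced by zero. These functions are bounded by $1/L$, and there are at most $n|\Sigma|+1\le n\exp(L^{1/3})$ of them. A good embedding has at most $j+1+2\delta n\le4\delta n$ steps that are not light. So, if $\delta$ is small enough, the process generates a good embedding with probability at most $e^{-(1-\eps/2)n}$. Dividing this by \eqref{eq:telescope} and using $n\le e^{\eps n/2}$ proves the lemma.
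\end{proof}

\subsection{Random spanning trees with small subtrees}

We now show that most vertices of $\cT$ have a bounded number of descendants. This is what allows Theorem~\ref{thm:main}(a) to hold for arbitrarily large $n$.

\begin{lemma}\label{lem:fringe}
For every $\delta>0$ there are $k$ and $\eta>0$ such that the following holds for all sufficiently large $d$. Let $G$ be a connected $n$-vertex graph with minimum degree at least $d$, and root $\cT$ at a fixed vertex. With probability at least $1-e^{-\eta n}$, at most $\delta n$ vertices of $\cT$ have more than $k$ descendants.
\end{lemma}

As in the proof that $\cT$ has many leaves in \cite{BMS}, we pass to independent choices and use McDiarmid's inequality \cite{McDiarmid}. This says that if $Z$ is a function of $n$ independent variables, each of which can change $Z$ by at most $k$, then $\pr(Z\ge\ev Z+t)\le\exp(-2t^2/(nk^2))$ for $t>0$.

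\begin{proof}
Independently for each vertex $u$, choose a uniformly random neighbour $f(u)$. Let $S(v)$ be the set of vertices $u$ with $f^i(u)=v$ for some $i\ge0$, and let $Z$ be the number of vertices $v$ with $|S(v)|>k$.

We first bound $\ev Z$. Explore $S(v)$ starting from $v$. In each round, take a discovered vertex $w$ that has not yet been processed, and reveal for each undiscovered neighbour $u$ of $w$ whether $f(u)=w$. During the first $k$ rounds, these events are conditionally independent and have probability at most $1/(d(u)-k)$. For fixed $\xi>0$ and large $d$, this is at most $1-e^{-(1+\xi)/d(u)}$. Hence $\ev Z/n\le\pr(|\cB'|>k)$, where $\cB'$ is defined like $\cB$ but with all means multiplied by $1+\xi$.

Generation $i$ of $\cB'$ has expected size $(1+\xi)^i$. Let $p_i(v)$ be the probability that this generation is non-empty if we start at $v$, and let $p_i$ be its average over $v$. Then
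\[
p_{i+1}(v)=1-\exp\Bigl(-(1+\xi)\sum_{u\in N(v)}\frac{p_i(u)}{d(u)}\Bigr),
\]
and so $p_{i+1}\le1-e^{-(1+\xi)p_i}$ by Jensen's inequality. The iterates of $x\mapsto1-e^{-x}$ on $[0,1]$ tend to zero. We may therefore choose $i$ and $\xi$, depending only on $\delta$, such that $p_i\le\delta/4$ and $(1+\xi)^i\le2$. For $k\ge8i/\delta$, we obtain $\ev Z/n\le p_i+2i/k\le\delta/2$.

Now leave $f(u)$ undefined for one vertex $u$. Setting $f(u)=w$ can only enlarge the sets $S(v)$ for $v$ in the sequence $w,f(w),f^2(w),\dots$, and the $i$th distinct vertex $v$ of this sequence already has $|S(v)|\ge i$. So $Z$ increases by at most $k$. Thus changing $f(u)$ changes $Z$ by at most $k$, and $\pr(Z>\delta n)\le\exp(-\delta^2n/(2k^2))$.

Each spanning tree gives a different map $f$ if we send the root to a fixed neighbour and every other vertex to its parent. The descendants of $v$ then lie in $S(v)$. So at most $D\exp(-\delta^2n/(2k^2))$ spanning trees violate the conclusion, and the lemma follows from Theorem~\ref{thm:kostochka}.
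\end{proof}

\subsection{The probability of a typical tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/3$. Apply Lemma~\ref{lem:copies} with $\eps/3$ in place of $\eps$, with $j=0$, and with the weighting from \eqref{eq:bp}. For any choice of root in $T$, we have $\max_vW_v(T)\le n\,\pr(\cB\cong T)$. Dividing by the number of spanning trees and using Theorem~\ref{thm:kostochka}, we obtain
\begin{equation}\label{eq:upper}
\pr(\cT\cong T)\le\tfrac12e^{\eps n}\,\pr(\cB\cong T)+e^{-n/\eps}
\end{equation}
whenever some choice of root satisfies the hypothesis of Lemma~\ref{lem:copies}. If $d\ge(\log n)^7$, this always holds, as there are at most $n\le\exp(d^{1/7})$ trees $\sigma_x$. This proves (b).

For (a), take $\delta$ from Lemma~\ref{lem:copies} and $k$ from Lemma~\ref{lem:fringe}, and let $\Sigma$ consist of the rooted trees with at most $k$ vertices. Then \eqref{eq:upper} holds for all but an exponentially small fraction of the spanning trees. The classes with $\pr(\cT\cong T)<e^{-2n}$ have total probability at most $4^ne^{-2n}$. For all other classes, the last term in \eqref{eq:upper} is at most half of the left-hand side. This gives the upper bound.

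Finally, the classes with $\pr(\cT\cong T)<e^{-\eps n}\,\pr(\cB\cong T)$ have total probability at most $e^{-\eps n}$, since $\sum_T\pr(\cB\cong T)\le1$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
For every spanning tree $T$, both $\pr(\cT\cong T)$ and $\beta(T)$ are at least $e^{-n}/(nD)\ge n^{-3n}$. By Theorem~\ref{thm:main}(a), applied with $\eps/2$, the expected difference of their logarithms is at most $\eps n/2+3e^{-\eta n}n\log n\le\eps n$ in absolute value.
\end{proof}

\section{The most likely spanning tree}\label{sec:likely}

We first prove the upper bounds in Theorem~\ref{thm:norms} and deduce Theorem~\ref{thm:ratio}. We then construct enough spanning trees to match these bounds in dense graphs.

\subsection{Cutting a tree into bushes}

A \emph{$k$-bush} is a rooted tree whose branches each have at most $k$ vertices. Its root may have any degree. We can cut every tree into a few bushes without creating many new automorphisms.

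\begin{lemma}\label{lem:bushes}
Every rooted tree $\tau$ can be cut into $k$-bushes $P_0,\dots,P_j$ such that $j\le2|\tau|/k$ and $\prod_i|\Aut P_i|\le k^j|\Aut\tau|$.
\end{lemma}

\begin{proof}
As long as the piece containing the root is not a $k$-bush, take a deepest vertex in it with more than $k$ descendants in that piece, and delete the edge to its parent. This deletes at most $|\tau|/k$ edges and leaves only $k$-bushes. Next, whenever a branch of a piece contains the upper end of a deleted edge, cut off that branch as well. This at most doubles the number of deleted edges.

The upper end of every deleted edge is now the root of its piece or lies in a piece with at most $k$ vertices. So the subgroup of $\prod_i\Aut P_i$ that fixes all upper ends has index at most $k^j$. Every element of this subgroup is an automorphism of $\tau$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:norms}]
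We may assume that $\eps\le1/4$. Since there are at most $4^n$ classes, Theorem~\ref{thm:kostochka} gives $\|c\|_q\ge\|c\|_\infty\ge e^{-2n}D$.

For (a), let $z$ be $\infty$-admissible and let $k=\lceil\log\Delta\log d\rceil$. Cut $T$ as in Lemma~\ref{lem:bushes}. Apart from the roots of the pieces, every vertex $x$ has $|\sigma_x|\le k$, and $4^k\le\exp(d^{1/7})$. So Lemma~\ref{lem:copies}, applied with $\eps/2$, gives
\[
c(T)\le e^{\eps n/2}(k\Delta)^{2n/k}\,\Pi(z)+e^{-4n}D.
\]
As $(k\Delta)^{2n/k}=e^{O(n/\log d)}$, this proves (a).

For (b), let $z$ be $q$-admissible. Root each tree $T$ arbitrarily. Lemma~\ref{lem:copies} with $j=0$ gives $c(T)\le e^{\eps n}\,\Pi(z)\sum_vW_v(T)+e^{-4n}D$. By the triangle inequality,
\[
\|c\|_q\le ne^{\eps n}\,\Pi(z)+4^ne^{-4n}D,
\]
and the last term is at most $\|c\|_q/2$.
\end{proof}

\subsection{Anticoncentration for a bounded degree ratio}

To prove Theorem~\ref{thm:ratio}, we show that the weighting from \eqref{eq:bp} remains $\infty$-admissible when it is scaled up by a suitable factor.

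Suppose that all degrees lie in $[d,\lambda d]$, and let $t_v=d(v)/d$. Then $1\le t_v\le\lambda$ and $s(v)\le t_v$. By H\"older's inequality, for $0\le\theta<1$ we have
\begin{equation}\label{eq:holder}
\sum_{u\in N(v)}\frac{t_u^{1-\theta}}{d(u)}\le t_v^{1-\theta}s(v)^\theta.
\end{equation}
Write $p_v(\tau)=\pr(\cB_v\cong\tau)$ and $\mu_v(\sigma)=\sum_{u\in N(v)}p_u(\sigma)/d(u)$. If $\tau$ has $m_\sigma\ge1$ branches isomorphic to $\sigma$, and $\tau-\sigma$ is obtained by removing one of them, then
\begin{equation}\label{eq:remove}
m_\sigma\,p_v(\tau)=\mu_v(\sigma)\,p_v(\tau-\sigma).
\end{equation}
Finally, let $\Po(y,m)=e^{-y}y^m/m!$. Stirling's formula gives $\Po(y,m)\le(2\pi m)^{-1/2}$ for $m\ge1$. Hence $\Po(y,m)\le(1+m)^{-1/2}$ for all $m\ge0$. As the maximum over $m$ is attained at $\lfloor y\rfloor$, we also have $\Po(y,m)\le(1+y)^{-1/2}$.

\begin{lemma}\label{lem:polynomial}
For all $v$ and $\sigma$, we have $\mu_v(\sigma)\le t_v\min\{|\sigma|^{-1},14|\sigma|^{-5/4}\}$.
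\end{lemma}

\begin{proof}
Let $w(\tau)$ count each childless vertex of $\tau$ with weight $1$ and each other vertex with weight $1/8$. By \eqref{eq:holder}, it suffices to prove that
\[
p_v(\tau)\le t_v/|\tau|\qquad\text{and}\qquad p_v(\tau)\le t_v^{3/4}w(\tau)^{-5/4}.
\]
Both bounds hold for a single vertex, and we use induction. Suppose that $\tau$ has $M\ge1$ branches. The sums below range over their isomorphism classes. By \eqref{eq:holder} and \eqref{eq:remove},
\[
(|\tau|-1)p_v(\tau)=\sum_\sigma m_\sigma|\sigma|\,p_v(\tau)\le t_v\sum_\sigma p_v(\tau-\sigma)\le t_v(1-p_v(\tau)),
\]
which gives the first bound.

For the second, let $s=s(v)$. The trees $\tau-\sigma$ are distinct and have $M-1$ branches, so in the same way we get
\[
p_v(\tau)\sum_\sigma m_\sigma w(\sigma)^{5/4}\le t_v^{3/4}s^{1/4}\Po(s,M-1).
\]
Here
\[
s^{1/4}\Po(s,M-1)=\bigl(M\Po(s,M)\bigr)^{1/4}\Po(s,M-1)^{3/4}\le(2\pi)^{-1/8}M^{-1/4}.
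\]
By convexity, the sum on the left is at least $M^{-1/4}(w(\tau)-1/8)^{5/4}\ge M^{-1/4}(8w(\tau)/9)^{5/4}$. The second bound follows as $(9/8)^{5/4}<(2\pi)^{1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We may assume that $\eps<1/8$, and it suffices to prove the theorem with $3\eps$ in place of $\eps$. Asymptotic notation refers to $\lambda\to\infty$. Let
\[
\rho=\Bigl(\frac12-2\eps\Bigr)\frac{\log\lambda}\lambda,\qquad z_v=\frac{e^{\rho-s(v)}}{d(v)},\qquad U_v(\tau)=d(v)W_v(\tau)=e^{\rho|\tau|}p_v(\tau).
\]
Then $\Pi(z)=e^{-\rho n}D$. By Theorems~\ref{thm:kostochka} and~\ref{thm:norms}(a), it suffices to show that $U_v(\tau)\le2$ for all $v$ and $\tau$, as this makes $z$ $\infty$-admissible.

Call a rooted tree \emph{small} if it has at most $\lambda^{1-\eps/8}$ vertices, and \emph{large} otherwise. For small $\tau$ we have $e^{\rho|\tau|}=1+o(1)$, so there is nothing to prove. With $\theta=\eps/4$, we will show by induction that
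\begin{equation}\label{eq:large}
U_v(\tau)\le t_v^{1-\theta}/\lambda\qquad\text{for all $v$ and all large $\tau$.}
\end{equation}

First consider a small tree $\sigma$. Write $\mu=\mu_v(\sigma)$ and $y=y_v(\sigma)=e^{\rho|\sigma|}\mu$. We claim that
\[
y-\mu\le\rho|\sigma|y\le(1/2-\eps)\log(1+y).
\]
The first inequality is immediate. If $|\sigma|\le(\log\lambda)^5$, then the second holds because $y\le(1+o(1))\lambda/|\sigma|$ by Lemma~\ref{lem:polynomial} and $y/\log(1+y)$ is increasing. Otherwise, $y\le28\lambda|\sigma|^{-5/4}$ gives $\rho|\sigma|(1+y)=o(1)$, and we use $y\le(1+y)\log(1+y)$. Combining the claim with our two bounds on $\Po(y,m)$, we obtain
\[
e^{-\mu}\frac{y^m}{m!}=\Po(y,m)e^{y-\mu}\le(1+\mu)^{-\eps/2}(1+m)^{-\eps/2}\qquad\text{for all }m\ge0.
\]

Next, if a large tree $\sigma$ satisfies \eqref{eq:large}, then $y_v(\sigma)\le t_v^{1-\theta}s(v)^\theta/\lambda\le1$ by \eqref{eq:holder}. Let $\tau'$ be any tree whose large branches satisfy \eqref{eq:large}, and let $m'_\sigma$ be its branch multiplicities. Write $s(v)=s'+\sum_{\sigma\text{ small}}\mu_v(\sigma)$, where $s'\ge0$. Using \eqref{eq:recursion} and $e^{-s'}\le(1+s')^{-\eps/2}$, we get
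\begin{equation}\label{eq:rest}
U_v(\tau')\le e^\rho(1+s(v))^{-\eps/2}\prod_{\sigma\text{ small}}(1+m'_\sigma)^{-\eps/2}.
\end{equation}

Now let $\tau$ be large. For any branch $\sigma$ of $\tau$, we have $m_\sigma U_v(\tau)=y_v(\sigma)U_v(\tau-\sigma)$, and by induction \eqref{eq:rest} applies to $\tau-\sigma$.

\textbf{Case 1:} Some branch $\sigma$ is large. Then
\[
U_v(\tau)\le\frac{t_v^{1-\theta}}\lambda\,e^\rho\Bigl(\frac{s(v)}{(1+s(v))^2}\Bigr)^\theta\le\frac{t_v^{1-\theta}}\lambda\,e^\rho4^{-\theta}\le\frac{t_v^{1-\theta}}\lambda.
\]

\textbf{Case 2:} All branches are small. If they form $j$ isomorphism classes, we can choose $\sigma$ with $m_\sigma|\sigma|\ge\lambda^{1-\eps/8}/(2j)$. By Lemma~\ref{lem:polynomial} and \eqref{eq:rest},
\[
U_v(\tau)\le\frac{28t_v}{m_\sigma|\sigma|^{5/4}}\cdot2m_\sigma^{-\eps/2}\,2^{-\eps(j-1)/2}=O_\eps\bigl(t_v\lambda^{-(1-\eps/8)(1+\eps/2)}\bigr).
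\]
As $t_v\le t_v^{1-\theta}\lambda^\theta$ and $(1-\eps/8)(1+\eps/2)>1+\theta$, this again gives \eqref{eq:large}.
\end{proof}

To see that the constant $1/2$ is optimal, consider $K_{d,\lambda d}$ for integers $d,\lambda\ge2$. Take a path with $2d-1$ vertices whose ends lie in the small class. Attach $\lambda-1$ leaves to each vertex of the small class, and one more leaf to an end of the path. This tree has $d!\,(\lambda d)!/(\lambda((\lambda-1)!)^d)$ copies, and there are $d^{\lambda d-1}(\lambda d)^{d-1}$ spanning trees in total. By Stirling's formula, its probability is at least $\lambda^{-1}(e^2\sqrt\lambda)^{-d}=\lambda^{-(1/2+o(1))n/\lambda}$ as $\lambda,d\to\infty$.

\subsection{A matching lower bound for dense graphs}

It remains to prove the lower bound in Theorem~\ref{thm:norms}(b). We solve a truncated version of the convex program, whose Lagrange multipliers give a fractional tiling of $G$ by small trees. We turn this into many packings, and join their trees together.

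The packings come from matchings between random vertex classes, as in \cite{KMS,Beke}. To count them we use the theorem of Egorychev \cite{Egorychev} and Falikman \cite{Falikman} that every doubly stochastic $r\times r$ matrix has permanent at least $r!/r^r\ge e^{-r}$.

We also need a way to describe a rooted forest that has been cut into pieces. List the pieces containing the roots. Then go through the list, and through the vertices of each piece in a canonical order, appending the pieces attached to each vertex. The forest is determined up to isomorphism by the resulting list of unlabelled pieces and the number of pieces attached to each vertex. If there are $m$ vertices and $j$ deleted edges, these numbers can be chosen in at most $\binom{m+j}j$ ways.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:norms}(b)]
Fix $\eps>0$. We choose constants $B$, $\ell$ and $k$ in this order, each sufficiently large, and let $n\to\infty$. Implicit constants may depend on all fixed parameters.

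\textbf{Step 1: The truncated program.} Let $Y(\tau)=\sum_vW_v(\tau)$. Choose $z$ to maximise $\sum_v\log z_v$, subject to the condition that $(Y(\tau))_{|\tau|\le k}$ has $\ell_q$-norm at most $B$. The condition implies $\sum_vz_v\le B$, and it holds if all weights are a small constant multiple of $1/n$. So the maximum is attained.

Let $\psi_\tau$ be a random homomorphism from $\tau$ to $G$, chosen with probability proportional to its weight $\prod_xz_{\psi_\tau(x)}$. The derivative of $\log Y(\tau)$ with respect to $\log z_u$ is $\sum_x\pr(\psi_\tau(x)=u)$. Scaling $z$ down strictly decreases every $Y(\tau)$, so the Karush--Kuhn--Tucker conditions apply. They give $R>0$ and a probability distribution $(\pi_\tau)_{|\tau|\le k}$ such that
\begin{equation}\label{eq:kkt}
\sum_\tau R\pi_\tau\sum_{x\in V(\tau)}\pr(\psi_\tau(x)=u)=1\quad\text{for all }u,
\end{equation}
and $Y(\tau)=B\pi_\tau^{1/q}$ whenever $\pi_\tau>0$. Here $1/\infty=0$. Summing over $u$ gives $n/k\le R\le n$.

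We have $\sum_v\log(nz_v)\ge-O(n)$ and $\sum_vnz_v\le Bn$. So all but $\gamma n/2$ vertices have weight $\Omega(1/n)$, and hence every neighbourhood has total weight $\Theta(1)$. It follows that $\pr(\psi_\tau(x)=u)=\Theta(z_u)$, and so \eqref{eq:kkt} gives $z_u=\Theta(1/n)$ for all $u$. Similarly, an edge of $\tau$ is mapped to any given edge of $G$ with probability $O(1/n^2)$.

\textbf{Step 2: The weighting $e^{-\eps}z$ is $q$-admissible.} If $|\sigma|\le\ell$, then $y_v(\sigma)\le Y(\sigma)\le B$. So every $\ell$-bush $\tau$ satisfies $W_v(\tau)\le z_vg(\tau)$, where $g(\tau)=\prod_\sigma B^{m_\sigma}/m_\sigma!$. The sum of $g$ over all $\ell$-bushes is at most $\exp(B4^\ell)$. We choose $k$ so large that the bushes with more than $k$ vertices contribute at most $1$ to this sum. Restricted to $\ell$-bushes, $Y$ then has $\ell_q$-norm at most $2B$, and each $W_v$ has $\ell_q$-norm $O(1/n)$.

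Cut an arbitrary rooted tree $\tau$ into $\ell$-bushes using Lemma~\ref{lem:bushes}. Ignoring the deleted edges gives $W_v(\tau)\le\ell^jW_v(P_0)\prod_{i\ge1}Y(P_i)$. By the description above, the $\ell_q$-norm of $W_v$ on trees with $m$ vertices is at most $O(1/n)$ times
\[
\sum_{j\le2m/\ell}\binom{m+j}j(2B\ell)^j\le(2B\ell^2)^{2m/\ell}(1-1/\ell)^{-(m+1)}\le e^{\eps m/2}.
\]
Scaling $z$ by $e^{-\eps}$ multiplies this norm by $e^{-\eps m}$. Summing over $m$ shows that $e^{-\eps}z$ is $q$-admissible for large $n$. Thus $\Gamma_q(G)\le e^{\eps n}\,\Pi(z)$.

\textbf{Step 3: Many packings.} Independently give each vertex $u$ a label $(\tau,x)$, where $x\in V(\tau)$, with probability $R\pi_\tau\pr(\psi_\tau(x)=u)$. This is possible by \eqref{eq:kkt}. Let $V_{\tau,x}$ be the set of vertices with this label. Call $\tau$ \emph{common} if $R\pi_\tau\ge n/\log n$. If $\tau$ is common and $x\in V(\tau)$ has parent $x'$, define
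\[
A_{\tau,x}(v,u)=\frac{\pr(\psi_\tau(x')=v,\ \psi_\tau(x)=u)}{R\pi_\tau\,\pr(\psi_\tau(x')=v)\,\pr(\psi_\tau(x)=u)}=O\Bigl(\frac{\log n}n\Bigr).
\]
For all $v$ and $u$, the sums $\sum_{u'\in V_{\tau,x}}A_{\tau,x}(v,u')$ and $\sum_{v'\in V_{\tau,x'}}A_{\tau,x}(v',u)$ have expectation $1$. By McDiarmid's inequality, with high probability all these sums are $1\pm n^{-1/3}$, and all label classes have size $R\pi_\tau\pm n^{2/3}$. Suppose that this happens.

Discard the $O(n/\log n)$ vertices whose label belongs to a tree that is not common. Then discard $O(n^{2/3})$ more, so that the classes belonging to the same tree have equal size. The restriction of $(1-n^{-1/4})A_{\tau,x}$ to $V_{\tau,x'}\times V_{\tau,x}$ now has all row and column sums in $[1-2n^{-1/4},1]$. Add a non-negative matrix to make it doubly stochastic. Let each $u\in V_{\tau,x}$ independently choose a parent in $V_{\tau,x'}$ according to its column. Call the choice \emph{artificial} if it comes from the added matrix. All other choices are edges of $G$.

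By the Egorychev--Falikman theorem, with probability at least $e^{-n}$ the choices form a bijection $V_{\tau,x}\to V_{\tau,x'}$ for all $\tau$ and $x$. The probability of more than $n/\sqrt{\log n}$ artificial choices is at most $2^n(2n^{-1/4})^{n/\sqrt{\log n}}=o(e^{-n})$. Keep the resulting trees that involve no artificial choice. Overall, with probability at least $e^{-n}/3$, we obtain a \emph{packing} of vertex-disjoint rooted subtrees of $G$ that covers all but $o(n)$ vertices.

We now bound the probability of obtaining a given packing. For an embedding $\phi$ of $\tau$, consider the product of the label probabilities over its vertices and of the entries of the matrices $A_{\tau,x}$ over its edges. Since $\psi_\tau$ is a Markov chain indexed by $\tau$, this product is $R\pi_\tau\pr(\psi_\tau=\phi)$. Summing over the $|\Aut\tau|$ embeddings with the same rooted image $P$ gives $R\pi_\tau\prod_{u\in P}z_u/Y(\tau)$. So a given packing with $n_\tau$ copies of each $\tau$ and $m$ uncovered vertices has probability at most
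\[
O(n)^m\prod_uz_u\prod_\tau\Bigl(\frac{R\pi_\tau}{Y(\tau)}\Bigr)^{n_\tau}.
\]
There are $n^{O(1)}$ possible sequences $(n_\tau)$, and we fix the most likely one. Let $J=m+\sum_\tau n_\tau$ and $S=\prod_\tau\pi_\tau^{-n_\tau}$. Using $m=o(n)$, $R\le n$ and $Y(\tau)=B\pi_\tau^{1/q}$, we find that the number of packings with this sequence is at least
\[
e^{-o(n)}\,\Pi(z)\,(B/n)^JS^{1-1/q}.
\]

\textbf{Step 4: Joining the pieces.} Regard the uncovered vertices as one-vertex pieces, so that each packing becomes a rooted spanning forest with $J$ components. As long as some component has at most $\gamma n/2$ vertices, select one by a fixed rule and give its root a parent outside it. There are at least $\gamma n/2$ choices each time, and we end with at most $2/\gamma$ components. Complete the forest to a spanning tree in a fixed way.

Each packing gives at least $(\gamma n/2)^{J-2/\gamma}$ rooted forests. A rooted forest comes from at most $\binom nJ\binom Jm$ packings, since it suffices to specify the roots of the pieces and the uncovered vertices. A spanning tree comes from $n^{O(1)}$ rooted forests. So the number $X$ of spanning trees that we obtain satisfies
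\[
X\ge e^{-o(n)}\,\Pi(z)\,(\gamma B/2)^JS^{1-1/q}\Big/\binom nJ.
\]
There are at most $S$ lists containing $n_\tau$ copies of each $\tau$, because each of them has probability $1/S$ under independent sampling from $\pi$. The uncovered vertices can be inserted into the list in $\binom Jm=e^{o(n)}$ ways, and the last $O(1)$ edges can be added in $n^{O(1)}$ ways. Hence our spanning trees lie in at most $Z=e^{o(n)}S\binom{n+J}J$ isomorphism classes. By H\"older's inequality,
\[
\|c\|_q\ge\frac X{Z^{1-1/q}}\ge e^{-o(n)}\,\Pi(z)\,\frac{(\gamma B/2)^J}{\binom nJ\binom{n+J}J}\ge e^{-o(n)}\,\Pi(z)\Bigl(\frac{J!}{x^J}\Bigr)^2,
\]
where $x=2n/\sqrt{\gamma B}$. Since $x^J/J!\le e^x$ and $B$ is large, this is at least $e^{-\eps n}\,\Pi(z)$. By Step 2, we conclude that $\|c\|_q\ge e^{-2\eps n}\,\Gamma_q(G)$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main}(b) needs the minimum degree to grow with $n$. Without this assumption, our proof only applies to trees with few different subtrees, and so it does not cover trees such as paths. We expect that the assumption is unnecessary.

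\begin{conjecture}
For every $\eps>0$ and all sufficiently large $d$, every connected $n$-vertex graph with minimum degree at least $d$ satisfies $\pr(\cT\cong T)\le e^{\eps n}\,\pr(\cB\cong T)+e^{-n/\eps}$ for every $n$-vertex tree $T$.
\end{conjecture}

It would suffice to prove Lemma~\ref{lem:adaptive} with no bound on $|\cF|$ when the sequence is a Markov chain indexed by a tree.

Our lower bound for the most likely class uses the density of $G$, both to find the packings and to join their trees. We do not know whether the convex program remains tight in sparse graphs.

\begin{question}
Fix $\lambda$. Is $\max_Tc(T)=e^{o_d(1)n}\,\Gamma_\infty(G)$ for every connected $n$-vertex graph $G$ with degrees in $[d,\lambda d]$?
\end{question}

Finally, in graphs such as $K_{d,n-d}$ with $d$ fixed, the entropy of the isomorphism class is $o(n)$, and Corollary~\ref{cor:entropy} does not determine its order. It would be very interesting to estimate this entropy up to a constant factor in every graph of large minimum degree.

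\end{document}
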